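# The order of rationality of motivic Chow series at 𝕃 = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizondo and Kimura proved that the motivic Chow series of a projective toric variety is rational modulo $\mathbb L-1$. We prove rationality modulo $(\mathbb L-1)^2$, in every cycle dimension, for all rational projective varieties with a linear torus action of complexity at most one. The exponent 2 is optimal: on a simplicial toric $n$-fold, the series of $p$-cycles is rational modulo $(\mathbb L-1)^3$ if and only if $p\in\{0,n-1,n\}$. We also extend the Picard product formula to all orders in $\mathbb L-1$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Put $K=K_0(\mathrm{Var}_k)$, $\mathbb L=[\mathbb A^1]$ and $\varepsilon=\mathbb L-1$. For a projective variety $X$, let $B=B_p(X)$ be the monoid of connected components $C_{p,\alpha}(X)$ of the Chow variety of effective $p$-cycles. The motivic Chow series is
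$$MC_p(X)=\sum_{\alpha\in B}[C_{p,\alpha}(X)]\,t^\alpha\in K[[B]].$$
As in [EK2], a series $f\in R[[B]]$ is *rational* if $gf\in R[B]$ for some $g\in R[B]$ with constant term 1. *Rational modulo $\varepsilon^N$* refers to $R=K/\varepsilon^N K$. The case $N=1$ is the $\mathbb A^1$-homotopy relation.

### Known results

Lawson and Yau [LY] computed the Euler characteristics of the Chow varieties of $\mathbb P^n$. Elizondo [E] proved that the series of Euler characteristics is rational for toric varieties. Further cases appear in [EL, EE, CEY]. For $\mathbb P^2$ blown up at nine very general points, even this series is irrational [KKT, CEY].

Elizondo and Kimura showed that $MC_{n-1}(\mathbb P^n)$ itself is irrational for $n\ge2$ [EK1]. In [EK2] they proved a torus localization formula and a Picard product formula modulo $\varepsilon$. They deduced rationality modulo $\varepsilon$ for toric varieties, for blow-ups of $\mathbb P^2$ at collinear points, and for divisors on products of curves with no nonzero homomorphisms between their Jacobians. Their method applies modulo $\varepsilon$ to other torus actions of complexity one as well. Hu [H] obtained related results for additive invariants.

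For cycles of degree two in $\mathbb P^n$ the whole Poincaré polynomial is known [CHM]. For space curves of large degree the cohomology is not even of Tate type [CH]. I know of no earlier result on rationality modulo higher powers of $\varepsilon$ in intermediate cycle dimensions.

### New results

**Theorem A.** Let $X\subset\mathbb P(V)$ be an irreducible projective variety of dimension $n$. Suppose that $X$ is stable under a linear action of a torus $T$ that has an orbit of codimension at most one in $X$.

1. If $X$ is a rational variety, then $MC_p(X)$ is rational modulo $\varepsilon^2$ for every $p$.
2. For $1\le p\le n-2$, the series $MC_p(X)$ is rational modulo $\varepsilon^2$ if and only if every $T$-stable irreducible subvariety of dimension $p+2$ is rational.

The variety $X$ may be singular. If it is normal, linearity of the action is no restriction, by Sumihiro's theorem. Part 1 covers the toric varieties and collinear blow-ups of [EK2]. It also covers all normal projective rational $\mathbb G_m$-surfaces, the flag threefold and $\mathrm{Gr}(2,4)$. The nine-point blow-up shows that it fails in complexity two.

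**Theorem B.** Let $X$ be a normal projective toric variety of dimension $n$. If $p\in\{0,n-1,n\}$, then $MC_p(X)$ is rational modulo $\varepsilon^N$ for all $N$. If $1\le p\le n-2$, and either $X$ is simplicial or $p$ is odd, then $MC_p(X)$ is not rational modulo $\varepsilon^3$.

Thus, for every smooth or simplicial projective toric variety,
$$MC_p(X)\text{ is rational modulo }(\mathbb L-1)^N\iff N\le2\ \text{ or }\ p\in\{0,n-1,n\}.$$
I do not settle irrationality for non-simplicial $X$ and even $p$.

**Theorem C.** Let $C_1,\dots,C_n$ be smooth projective curves with $\mathrm{Hom}(J(C_i),J(C_j))=0$ for $i\ne j$. Then $MC_{n-1}(C_1\times\dots\times C_n)$ is rational modulo $\varepsilon^N$ for all $N$.

We also obtain the first-order correction to the Lawson–Yau formula.

**Corollary D.** Put $h_d=\binom{d+p+1}{d}$. Modulo $\varepsilon^2$,
$$MC_p(\mathbb P^n)\equiv(1-t)^{-\binom{n+1}{p+1}}\Big(1+\varepsilon\binom{n+1}{p+2}(1-t)^{p+2}\sum_{d\ge1}\binom{h_d}{2}t^d\Big).$$

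Rationality is proved over $K$, and irrationality is detected by the Hodge–Deligne polynomial. So all these statements also hold over the Grothendieck ring of Chow motives used in [EK2].

## 2. Localization to higher order

Fix $p$. We use the following standard facts; see [EK2, §§1–3].

- The series $MC_p(X)$ does not depend on the projective embedding.
- Addition, push-forward, flat pull-back and closure of cycles are constructible maps of Chow varieties. In characteristic zero, constructible bijections preserve classes in $K$.
- The members of an algebraic family of effective cycles over a smooth connected base lie in one component of the Chow variety.

For $U\subset X$ locally closed, let $Z(U)\in K[[B]]$ be the series of those cycles all of whose components have generic point in $U$. Unique decomposition of cycles gives
$$MC_p(X)=\prod_i Z(U_i)\qquad\text{if }X=\bigsqcup_i U_i. \tag{1}$$
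Rational series form a ring. A rational series with constant term 1 has a rational inverse.

Write $\zeta_W(t)=\sum_d[\mathrm{Sym}^dW]t^d$. This series is multiplicative over stratifications, and it is rational when $W$ is a curve [Ka]. Totaro's lemma [G, Lemma 4.4] gives $\zeta_{W\times\mathbb A^1}(t)=\zeta_W(\mathbb Lt)$. Hence
$$\zeta_{W\times\mathbb G_m}(t)=\frac{\zeta_W(\mathbb Lt)}{\zeta_W(t)}\equiv1+\varepsilon\,\frac{t\zeta_W'(t)}{\zeta_W(t)}\pmod{\varepsilon^2}, \tag{2}$$
$$\zeta_{\mathbb G_m^2}(t)=\frac{(1-\mathbb Lt)^2}{(1-t)(1-\mathbb L^2t)}\equiv1+\varepsilon^2\frac{t}{(1-t)^2}\pmod{\varepsilon^3}. \tag{3}$$

Let $T$ act diagonally on a projective space. Divide the space into tori $Q$ according to which coordinates are nonzero. On each $Q$, the group $T$ acts by translation through a subtorus $T_Q$. Choose a splitting $Q=T_Q\times Q'$. Every $T$-stable constructible subset of $Q$ then has the form $T_Q\times W$. Since $[T_Q]=\varepsilon^{\dim T_Q}$, we obtain the following.

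**Lemma 2.1.** A linear torus action on a projective space has finitely many stabilizers. If all orbits in a stable constructible subset have dimension at least $r$, then its class lies in $\varepsilon^rK$. ∎

Let $X\subset\mathbb P(V)$ be $T$-stable. A *stratum* is a locally closed subset $U=T_Q\times C\subset X\cap Q$ with $C$ smooth and irreducible. The variety $X$ is a finite disjoint union of strata.

Let $S\subset T_Q$ be a $p$-dimensional subtorus. The closures of the $S$-orbits in $U$ are the translates $q\overline S$ with $q\in U$. They therefore lie in a single component $\beta_S\in B$. By Lemma 2.1, applied to the Chow embedding, only finitely many $S$ have a given degree.

**Proposition 2.2.** Let $U=T_Q\times C$ be a stratum with $\dim T_Q=p+r$ and $r\ge1$. Then $Z(U)\equiv1\pmod{\varepsilon^r}$, and
$$Z(U)\equiv1+\sum_{S}\Big(\zeta_{C\times\mathbb G_m^r}(t^{\beta_S})-1\Big)\pmod{\varepsilon^{r+1}},$$
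where $S$ runs over the $p$-dimensional subtori of $T_Q$.

*Proof.* Take a nonzero $p$-cycle on $U$, and let $S$ be the identity component of its stabilizer in $T_Q$. Then $S$ preserves each component of the cycle and acts freely on it. So $\dim S\le p$, and the orbit of the cycle has dimension at least $r$. Lemma 2.1 gives the first claim. It also shows that the cycles with $\dim S<p$ contribute zero modulo $\varepsilon^{r+1}$.

For a given $S$ of dimension $p$, the corresponding cycles are exactly the nonzero sums of $S$-orbits. Sums of $j$ orbits have class $j\beta_S$ and are parametrized by $\mathrm{Sym}^j(U/S)$. Finally, $U/S\cong C\times\mathbb G_m^r$. ∎

## 3. Divisors, to all orders

We use the identity
$$[\mathbb P^{h-1}]=\sum_{a\ge1}\binom ha\varepsilon^{a-1}. \tag{4}$$

**Proposition 3.1.** Let $U=T_Q\times C$ be a stratum of dimension $p+1$, where $C$ is a point or a rational curve. Then $Z(U)$ is rational modulo $\varepsilon^N$ for all $N$.

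*Proof.* Let $Y$ be the normalization of $\overline U$. It is a normal projective rational variety with a torus action of complexity at most one. Therefore $\mathrm{Cl}(Y)$ and the Cox ring $R=\bigoplus_{D\in\mathrm{Cl}(Y)}R_D$ are finitely generated [C; HS, Theorem 1.3].

Let $\mathrm{Eff}\subset\mathrm{Cl}(Y)$ be the monoid of effective classes. Push-forward defines a homomorphism $\mathrm{Eff}\to B$, because linear systems are connected. It has finite fibres and sends nonzero elements to elements of positive degree. Let $D_1,\dots,D_s$ be the prime divisors of $Y$ outside $U$. Then $Z(U)$ is the image of
$$\prod_i(1-t^{D_i})\sum_{D\in\mathrm{Eff}}[\mathbb P^{h^0(D)-1}]\,t^D. \tag{5}$$
By (4), it suffices to show that $\sum_D\binom{h^0(D)}{a}t^D$ is rational for each $a\ge1$.

The algebra $\bigoplus_DR_D^{\otimes a}$ is the ring of invariants of a diagonalizable group acting on $R^{\otimes a}$, so it is finitely generated. It is a finite module over its subalgebra of $\mathfrak S_a$-invariants, which is also finitely generated. Its sign component $\bigoplus_D\Lambda^aR_D$ is therefore a finite graded module over that subalgebra. The series in question is the Hilbert series of this module. By the Hilbert–Serre theorem it is rational, with denominator a product of factors $1-t^D$ with $0\ne D\in\mathrm{Eff}$. ∎

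Now let $X$ be smooth and projective of dimension $n$. For $\alpha\in B_{n-1}(X)$, let $W_{\alpha,j}\subset\mathrm{Pic}(X)$ be the locus of line bundles that come from divisors in $\alpha$ and have $h^0=j$. Set
$$E_a(X)=\sum_\alpha\sum_j\binom ja[W_{\alpha,j}]\,t^\alpha.$$
The divisors over $W_{\alpha,j}$ form a Zariski locally trivial $\mathbb P^{j-1}$-bundle. Thus (4) gives
$$MC_{n-1}(X)=\sum_{a\ge1}\varepsilon^{a-1}E_a(X).$$

**Proposition 3.2 (product formula).** Let $X,Y$ be smooth and projective with $\mathrm{Pic}(X\times Y)=\mathrm{Pic}(X)\times\mathrm{Pic}(Y)$. Then
$$E_a(X\times Y)=\sum_{b,c=1}^a n_{abc}\,E_b(X)E_c(Y).$$
Here $n_{abc}$ counts the $b\times c$ zero-one matrices with $a$ ones and no zero row or column.

The case $a=1$ gives the Picard product formula of [EK2], whose argument we follow.

*Proof.* The map from effective divisors to the Picard scheme is proper with connected fibres. So the monoid of components for divisors is the monoid of components of the effective locus in the Picard scheme. By the Künneth formula, $h^0(L\boxtimes L')=h^0(L)h^0(L')$. The effective locus of $X\times Y$ is thus the product of those of $X$ and $Y$, and the same holds for the monoids. Now use
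$$\binom{jj'}a=\sum_{b,c}n_{abc}\binom jb\binom{j'}c,$$
which counts the $a$-element subsets of a $j\times j'$ grid by their two projections. ∎

*Proof of Theorem C.* For a curve $C$ of genus $g$ and $d\ge2g$, the coefficient of $t^d$ in $E_a(C)$ is $\binom{d+1-g}{a}[J(C)]$. So every $E_a(C)$ is rational. The hypothesis implies that the Picard group of each partial product is the product of the Picard groups. Apply Proposition 3.2 inductively. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** Let $X$ be as in Theorem A. Every stratum $T_Q\times C$ has $\dim C\le1$. If $X$ is rational, then so is every $T$-stable irreducible subvariety.

*Proof.* The characters of $Q/T_Q$ are $T$-invariant Laurent monomials of degree zero in the coordinates that do not vanish on $Q$. Regarded as rational functions on $X$, they generate a finitely generated domain $R\subset k(X)^T$. We have $\dim R\le1$.

Restriction maps $R$ onto the coordinate ring of the closure of $C$ in $Q/T_Q$. Hence $\dim C\le1$. If $\dim C=1$, this surjection is an isomorphism, so $k(C)$ embeds in $k(X)$. If $X$ is rational, then $C$ is rational by Lüroth's theorem. Every $T$-stable irreducible closed subvariety is the closure of a stratum, so the lemma follows. ∎

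For $p=0$, formulas (1) and (2) and Kapranov's theorem give rationality already over $K$. From now on let $p\ge1$. Decompose $X$ into strata $U=T_Q\times C$. Each stratum is of one of four types.

**(i)** $\dim U\le p$. Then $Z(U)$ is $1$ or $(1-t^{[\overline U]})^{-1}$.

**(ii)** $\dim U=p+1$.

**(iii)** $\dim T_Q\ge p+2$. Then $Z(U)\equiv1\pmod{\varepsilon^2}$ by Proposition 2.2.

**(iv)** $\dim T_Q=p+1$ and $C$ is a curve. By Proposition 2.2 and (2),
$$Z(U)\equiv1+\varepsilon\sum_Sh_C(t^{\beta_S})\pmod{\varepsilon^2},\qquad h_C(t)=\frac{t\zeta_C'(t)}{\zeta_C(t)}. \tag{6}$$

### Rationality

Suppose that all strata of dimension at most $p+2$ are rational. Then each $C$ occurring in types (ii) and (iv) is a point or a rational curve. Proposition 3.1 handles type (ii).

In type (iv), $C$ is $\mathbb P^1$ minus $s$ points, so $h_C(t)\equiv(2-s)t/(1-t)\pmod\varepsilon$. Let $O\subset U$ be a single $T$-orbit. It has the same classes $\beta_S$ as $U$, and Proposition 2.2 gives
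$$Z(O)\equiv1+\varepsilon\sum_S\frac{t^{\beta_S}}{1-t^{\beta_S}}\pmod{\varepsilon^2}.$$
Comparing with (6), we get
$$Z(U)\equiv Z(O)^{2-s}\pmod{\varepsilon^2}.$$
Since $\dim O=p+1$, this is rational by Proposition 3.1. By (1), $MC_p(X)$ is rational modulo $\varepsilon^2$. Together with Lemma 4.1, this proves part 1.

It also proves sufficiency in part 2. Indeed, let $Y\subsetneq Y'$ be $T$-stable irreducible subvarieties. Some $T$-semi-invariant form vanishes on $Y$ but not on $Y'$, so $Y$ lies in a $T$-stable prime divisor of $Y'$. Descending from $X$, we see that every stratum of dimension at most $p+2$ lies in a $T$-stable irreducible $(p+2)$-fold. Lemma 4.1, applied to that $(p+2)$-fold, shows that the stratum is rational.

### Irrationality

Suppose that some $T$-stable irreducible $(p+2)$-fold is not rational. It is not an orbit closure, so it is the closure of a stratum of type (iv) whose curve has positive genus.

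Grade by degree, and apply the Hodge–Deligne polynomial $E(\,\cdot\,;x,y)$ with $y=(1+\varepsilon)/x$. This is a ring homomorphism
$$K/\varepsilon^2\to\mathbb Q[x^{\pm1}][\varepsilon]/(\varepsilon^2).$$
Write the image of $Z(U)$ as $a_U(1+\varepsilon b_U)$ with $a_U,b_U\in\mathbb Q[x^{\pm1}][[t]]$.

Let $\mathcal P=\mathbb Q[[t]][x^{\pm1}]$ be the subring of series in which the exponents of $x$ are bounded. Let $\mathcal F\subset\mathbb Q(x)((t))$ be its fraction field. If $MC_p(X)$ were rational modulo $\varepsilon^2$, then $\sum_Ub_U$ would lie in $\mathbb Q(x,t)\subset\mathcal F$. We show that it does not lie in $\mathcal F$.

Types (i) and (iii) have $b_U=0$.

For type (ii), choose a projective resolution $Y\to\overline U$ that is an isomorphism over $U$, and put $q=\dim\mathrm{Pic}^0(Y)$. The series of cycles on $U$, graded by the Néron–Severi class of their closures in $Y$, is $MC_p(Y)\prod_i(1-t^{D_i})$, where the $D_i$ are the prime boundary divisors. By §3, its coefficients are $\mathbb Z[\mathbb L]$-combinations of classes of varieties of dimension at most $q$. The degree of a cycle in $X$ is determined by this Néron–Severi class, and by constructibility only finitely many classes occur in each degree. So all exponents of $x$ in the image of $Z(U)$ lie in $[-q,q]$. Hence $b_U\in\mathcal F$.

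It remains to show that $H=\sum_{U\text{ of type (iv)}}b_U$ is not in $\mathcal F$. If $C$ has genus $g$ and $s$ punctures, the image of $\zeta_C$ modulo $\varepsilon$ is $(1-xt)^g(1-t/x)^g(1-t)^{s-2}$. The image of $h_C$ is therefore
$$\sum_{j\ge1}\big(2-s-g(x^j+x^{-j})\big)t^j.$$
By (6), for $j\ge1$ the coefficient of $x^j$ in $H$ is $-\sum_dc_dt^{jd}$, where
$$c_d=\sum_{U\text{ of type (iv)}} g(C)\cdot\#\{S:\deg\beta_S=d\}.$$
Since $p\ge1$, a torus of dimension $p+1$ has infinitely many $p$-dimensional subtori. Hence $c_d>0$ for infinitely many $d$.

Suppose that $PH\in\mathcal P$ for some nonzero $P(x,t)\in\mathcal P$. We may take $P$ to be a polynomial in $x$, of degree $e$. Extracting the coefficient of $x^j$ gives
$$\sum_dc_d\,t^{jd}P(t^{-d},t)=0\qquad\text{for all large }j.$$
The polynomial $P$ has finitely many roots in $\mathbb Q((t))$. So there is a least $d_0$ with $c_{d_0}P(t^{-d_0},t)\ne0$. The corresponding term has $t$-adic order $jd_0+O(1)$, while every later term has order at least $(j-e)(d_0+1)$. For large $j$ the sum cannot vanish. This contradiction proves Theorem A. ∎

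## 5. Proof of Theorem B

Embed the toric variety $X$ equivariantly, and take its orbits $O$ as strata. The cases $p=n$ and $p=n-1$ follow from (1) and Proposition 3.1. The case $p=0$ was treated in §4.

### 5.1. The second-order term

Formula (1), Proposition 2.2 and (3) give
$$MC_p(X)\equiv\prod_{\dim O=p}\frac1{1-t^{[\overline O]}}\ \prod_{\dim O=p+1}Z(O)\ \cdot\ (1+\varepsilon^2F)\pmod{\varepsilon^3}, \tag{7}$$
where
$$F=\sum_{\dim O=p+2}\ \sum_{S}\ \sum_{j\ge1}j\,t^{j\beta_S}.$$
Here $S$ runs over the codimension-two subtori of $O$. Corollary D follows from (7), (5) and (4).

For example, for curves in $\mathbb P^3$ one finds $F=7t+32t^2+\cdots$. Then (7) gives $6+12\varepsilon+11\varepsilon^2$ in degree one and $21+96\varepsilon+220\varepsilon^2$ in degree two. These agree with $[\mathrm{Gr}(2,4)]$ and with Hu's degree-two formula, recalled in [CHM].

From now on let $1\le p\le n-2$, and put $m=p+2$. The first two products in (7) are rational modulo $\varepsilon^3$ by Proposition 3.1. Apply the homomorphism $E(\,\cdot\,;1,1+\varepsilon):K\to\mathbb Z[\varepsilon]$. If $MC_p(X)$ is rational modulo $\varepsilon^3$, then $\varepsilon^2F$ is rational over $\mathbb Z[\varepsilon]/(\varepsilon^3)$. Reducing its denominator modulo $\varepsilon$ shows that $F$ is rational over $\mathbb Z$. We prove that it is not.

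Let $A$ be the group of $p$-cycles on $X$ modulo those that have zero intersection with every product of $p$ Cartier divisors. It is free of finite rank, and products of ample divisors span $\mathrm{Hom}(A,\mathbb Q)$. Recording the class and the degree of each cycle, we regard $F$ as an element of $\mathbb Z[A][[t]]$.

For a prime $\ell$ and $c\in\mathrm{Hom}(A,\mathbb Z)$, let $\xi=\exp(2\pi ic/\ell)$ be the associated character of $A$. It specializes $F$ to a series $F_\xi\in\mathbb C[[t]]$. We study the limits
$$\kappa(\xi)=\lim_{t\to1^-}(1-t)^mF_\xi(t).$$
We will show that they take infinitely many values, whereas a rational $F$ allows only finitely many.

### 5.2. Classes of subtori

Fix an orbit $O$ of dimension $m$, with character lattice $M$. Let $\Sigma$ be the fan of $\overline O$ in $M^\vee_{\mathbb R}$. We identify rays with their primitive generators, and write $V(\sigma)\subset\overline O$ for the orbit closure attached to $\sigma\in\Sigma$.

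Regard a linearly independent pair $\pi=(u,u')\in M^2$ as a surjection $M^\vee_{\mathbb R}\to\mathbb R^2$. Let $S$ be the subtorus corresponding to $\ker\pi$, and let $j$ be the index of $\Lambda=\mathbb Zu+\mathbb Zu'$ in its saturation. Put
$$\Phi(\pi)=\Phi(\Lambda)=j\,[\overline S]\in A.$$

Let $D_1,\dots,D_p$ be ample divisors, and let $P_i$ be the polytope of $D_i|_{\overline O}$. Bernstein's theorem [B] expresses the intersection number as a mixed volume:
$$D_1\cdots D_p\cdot\Phi(\pi)=\mathrm{MV}([0,u],[0,u'],P_1,\dots,P_p).$$
So $\Phi$ extends to a continuous map $M_{\mathbb R}^2\to A_{\mathbb R}$, homogeneous of degree two. Fix a Euclidean norm on $M_{\mathbb R}$. Comparing the polytopes with balls shows that $\deg\Phi(u,u')$ lies between two positive constant multiples of $|u\wedge u'|$.

For a two-dimensional cone $\tau=\langle\rho,\rho'\rangle$ of $\Sigma$, put $\delta_\tau(\pi)=\det(\pi e,\pi e')$, where $e,e'$ is a lattice basis of the span of $\tau$, oriented like $\rho,\rho'$. This is an alternating form of rank two in $(u,u')$.

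Suppose that $w\in M^\vee_{\mathbb R}$ satisfies $\det(\pi\rho,\pi w)\ne0$ for every ray $\rho$. The displacement rule of Fulton and Sturmfels [FS, Lemma 3.4] states that
$$\Phi(\pi)=\sum_{\dim\tau=2,\ \pi w\in\pi\tau}|\delta_\tau(\pi)|\,[V(\tau)]. \tag{8}$$
It is stated there for lattice data, and extends to real $\pi,w$ by homogeneity and continuity. The cone $\tau$ contributes exactly when the three numbers
$$\det(\pi\rho,\pi w),\qquad\det(\pi w,\pi\rho'),\qquad\delta_\tau(\pi) \tag{9}$$
have the same sign.

Fix $w$ parallel to no ray. A *chamber* $\Omega\subset M_{\mathbb R}^2$ is a nonempty set defined by prescribing nonzero signs for all $\det(\pi\rho,\pi w)$ and all $\delta_\tau(\pi)$. There are finitely many chambers. They are open and $GL_2^+(\mathbb R)$-stable, and the complement of their union is an algebraic hypersurface.

By (8), $\Phi$ agrees on $\Omega$ with an alternating bilinear map $\Phi_\Omega:M\times M\to A$. Any bilinear map that agrees with $\Phi$ on a nonempty open set is one of the $\Phi_\Omega$.

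### 5.3. The radial limits

In this subsection, $\Omega$ runs over the chambers of all orbits of dimension $m$. Let $r_\Omega(c,\ell)$ be the rank modulo $\ell$ of the alternating form $c\circ\Phi_\Omega$.

**Proposition 5.1.** There are constants $w_\Omega>0$, independent of $c$ and $\ell$, such that
$$\kappa(\xi)=\sum_\Omega w_\Omega\,\frac{\ell^{\,m-r_\Omega(c,\ell)}-1}{\ell^{\,m}-1}. \tag{10}$$

*Proof.* We first count all rank-two sublattices, by reduction theory as in Schmidt [S]. Put
$$G_\xi(b)=\sum_O\ \sum_{\Lambda:\ \deg\Phi(\Lambda)\le b}\xi(\Phi(\Lambda)).$$
For each $O$, let
$$\mathcal D(b)=\{(u,u'):0<|u|\le|u'|,\ \ |\langle u,u'\rangle|\le|u|^2/2,\ \ \deg\Phi(u,u')\le b\}.$$
Then $\mathcal D(b)=\sqrt b\,\mathcal D(1)$. By Gauss reduction, each lattice counted has at least one basis in $\mathcal D(b)$, and boundedly many. It has exactly four if one of them satisfies the reduction inequalities strictly.

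On $\mathcal D(b)$ we have $|u||u'|\ll b$. Let $0<\eta\le1\le b$. For a nonzero $u\in M$ with $|u|\le\eta\sqrt b$, the vector $u'$ lies in a slab of thickness $|u|$ and radius $O(b/|u|)$. Both $|u|$ and $b/|u|$ are bounded below. So the number of lattice points of $\mathcal D(b)$ with $|u|\le\eta\sqrt b$ is
$$\ll\sum_{0<|u|\le\eta\sqrt b}|u|\,(b/|u|)^{m-1}\ll\eta^2b^m.$$
The same bound holds for the volume of this part.

The remaining part of $\mathcal D(1)$, where $|u|>\eta$, is bounded. Its boundary and the chamber walls have measure zero. Apply Riemann sums to it in each chamber and each residue class modulo $\ell$, and then let $\eta\to0$. The average of $\xi(\Phi_\Omega(u,u'))$ over $(M/\ell M)^2$ is the proportion of $u$ in the radical of $c\circ\Phi_\Omega$ modulo $\ell$, namely $\ell^{-r_\Omega}$. Hence
$$\lim_{b\to\infty}\frac{G_\xi(b)}{b^m}=\gamma(\xi):=\sum_\Omega v_\Omega\,\ell^{-r_\Omega},\qquad v_\Omega=\tfrac14\mathrm{vol}(\mathcal D(1)\cap\Omega).$$
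Each $v_\Omega$ is finite. It is positive because every $GL_2^+(\mathbb R)$-orbit of independent pairs meets the interior of $\mathcal D(1)$.

The number of sublattices of index $j$ in $\mathbb Z^2$ is $\sum_{d\mid j}d$. By Möbius inversion, the sum of the coefficients of $F_\xi$ in degrees at most $b$ is therefore
$$\sum_{j\ge1}\mu(j)\,G_{\xi^j}(b/j).$$
We have $|G_{\xi^j}(b)|\le G_1(b)\ll b^m$ for all $b>0$. Also, $\gamma(\xi^j)$ equals $\gamma(\xi)$ if $\ell\nmid j$, and equals $\gamma(1)=\sum v_\Omega$ otherwise. By dominated convergence, the displayed sum divided by $b^m$ tends to
$$\sum_{j\ge1}\frac{\mu(j)\gamma(\xi^j)}{j^m}=\frac1{\zeta(m)}\cdot\frac{\gamma(\xi)-\ell^{-m}\gamma(1)}{1-\ell^{-m}},$$
where $\zeta$ is the Riemann zeta function. By Abel summation, $\kappa(\xi)$ is $m!$ times this limit. This is (10), with $w_\Omega=m!\,v_\Omega/\zeta(m)$. ∎

**Lemma 5.2.** If $F$ is rational, then $\kappa(\xi)$ takes only finitely many values as $c$ and $\ell$ vary.

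*Proof.* Write $gF=h$ with $g,h\in\mathbb Z[A][t]$ and $g|_{t=0}=1$. Expand $g=\sum g_i(1-t)^i$ and $h=\sum h_i(1-t)^i$, with $g_i,h_i\in\mathbb Z[A]$. Let $C_0$ bound the sum of the absolute values of the coefficients of each $g_i$ and each $h_i$.

We have $g_\xi\ne0$, and $\kappa(\xi)$ is the coefficient of $(1-t)^{-m}$ in the Laurent expansion of $h_\xi/g_\xi$. It thus lies in $\mathbb Q(\mu_\ell)$, and its Galois conjugates are the $\kappa(\xi^j)$ with $\ell\nmid j$. By (10) these are all equal, so $\kappa(\xi)\in\mathbb Q$.

Suppose $\kappa(\xi)=a/b\ne0$ in lowest terms. Then $a/b=\xi(h_{i-m})/\xi(g_i)$, where $i$ is the order of $g_\xi$ at $t=1$. So in $\mathbb Z[\mu_\ell]$, the integer $a$ divides $\xi(h_{i-m})\ne0$, and $b$ divides $\xi(g_i)\ne0$. All conjugates of these two numbers have absolute value at most $C_0$. Taking norms gives $|a|,|b|\le C_0$. ∎

### 5.4. Degenerate forms

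A chamber with $r_\Omega=m$ contributes nothing to (10). This is why even $p$ needs a further argument.

**Proposition 5.3.** Suppose that $p$ is odd or $X$ is simplicial. Then there is a chamber $\Omega$ such that, for infinitely many primes $\ell$, some $c$ satisfies $0<r_\Omega(c,\ell)<m$.

*Proof.* Fix an orbit $O$ of dimension $m$. If some form $c\circ\Phi_\Omega$ is nonzero and degenerate over $\mathbb Q$, then all large $\ell$ work. For odd $m$ this holds with $c=\deg$, since every alternating form in odd dimension is degenerate. So let $m\ge4$ be even and let $X$ be simplicial.

Suppose that the image of some $\Phi_\Omega$ spans a space of dimension at least two. Choose $c_1,c_2$ such that the forms $\omega_i=c_i\circ\Phi_\Omega$ are linearly independent. We may assume that $\omega_1$ is nondegenerate. Then $\det(z\omega_1+\omega_2)$ is a nonconstant integer polynomial in $z$, so it has a root $z_\ell$ modulo infinitely many primes $\ell$. For large $\ell$ the two forms remain independent modulo $\ell$, and $c=z_\ell c_1+c_2$ works.

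In the remaining case, each $\Phi_\Omega$ has image in a line. The map $\Phi$ is continuous and nowhere zero on the connected space of independent pairs. Hence all its values lie on a single line $\mathbb Ra$. We show that the polytope of $\overline O$ is then a simplex, and treat that case directly.

*Step 1: a nonvanishing statement.* Let $\sigma\in\Sigma$ have dimension $p$. Its rays correspond to $p$ invariant $\mathbb Q$-Cartier divisors of $X$, whose common intersection with $\overline O$ is $V(\sigma)$. Their product is a linear form $c_\sigma$ on $A_{\mathbb R}$. It vanishes on subvarieties of $\overline O$ that miss $V(\sigma)$. It is positive on those that meet $V(\sigma)$ in a nonempty finite set.

Let $S$ be the subtorus corresponding to the span of $\sigma$. Then $\sigma$ is a maximal cone in the fan of the normalization of $\overline S$, and $\overline S\cap V(\sigma)$ is a single point. Hence $c_\sigma(a)\ne0$.

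*Step 2: crossing a wall.* Let $\tau\in\Sigma$ be two-dimensional, with span $H$. Let $x$ be an interior point of $\tau$ that lies on no rational line. If $-x$ lies in a two-dimensional cone, call it $\tau'$; it also spans $H$. Otherwise put $[V(\tau')]=0$. We claim that
$$[V(\tau)]+[V(\tau')]\in\mathbb Ra\setminus\{0\}. \tag{11}$$

Choose $\pi_0$ generic subject to $\pi_0x=0$. Then $\pi_0$ is surjective, kills no ray, and is injective on the span of every two-dimensional cone not contained in $H$. Choose $w$ with $\det(\pi_0\rho,\pi_0w)\neq0$ for all rays $\rho$, and apply (8) for $\pi$ near $\pi_0$.

For cones not in $H$, the three signs in (9) are constant. These cones contribute a fixed bilinear map.

For a cone $\langle\rho,\rho'\rangle\subset H$, the first two signs in (9) agree exactly when $\pi_0\rho$ and $\pi_0\rho'$ point in opposite directions. This happens exactly for $\tau$ and $\tau'$. Each of these contributes its class multiplied by $\max(\delta_\tau,0)$ or by $\max(-\delta_\tau,0)$.

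Both signs of $\delta_\tau$ occur near $\pi_0$. The bilinear maps representing $\Phi$ on the two sides differ by $\delta_\tau\cdot([V(\tau)]+[V(\tau')])$, and both have image in $\mathbb Ra$. The class in (11) has positive degree, so the claim follows.

*Step 3: the fan.* Suppose that a $p$-dimensional cone $\sigma$ and a two-dimensional cone $\tau$ share a ray $\rho$. We claim that they lie in a common cone.

If not, then $c_\sigma[V(\tau)]=0$. By Step 1 and (11), for every $x$ as in Step 2 the cone $\tau'$ exists and $c_\sigma[V(\tau')]\ne0$. So $-x$ lies in a cone containing $\sigma$. Letting $x\to\rho$, we find a cone containing both $\rho$ and $-\rho$. This contradicts strict convexity.

Now let $\theta$ be a cone of dimension $m-3\ge1$, and let $\rho$ be one of its rays. Its link is a triangulated two-sphere. For any two vertices $y,y'$ of the link, apply the claim to $\sigma=\langle\theta,y\rangle$ and $\tau=\langle\rho,y'\rangle$. It shows that $y$ and $y'$ are adjacent in the link. By Euler's formula, the link is the boundary of a tetrahedron.

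So every three-dimensional face of the simple polytope of $\overline O$ is a tetrahedron, and every two-dimensional face is a triangle. The $m$ neighbours of any vertex are therefore pairwise adjacent. Since the edge graph is connected and $m$-regular, the polytope is a simplex.

*Step 4: the simplex.* Rescale the rays so that $\rho_0+\dots+\rho_m=0$. Define $\pi_0$ by
$$\pi_0\rho_0=(1,1),\qquad\pi_0\rho_1=(-1,1),\qquad\pi_0\rho_i=\Big(0,-\frac2{m-1}\Big)\quad(i\ge2),$$
and choose $w$ with $\pi_0w=(1/2,1)$. For $\pi$ near $\pi_0$, only the cone $\langle\rho_0,\rho_1\rangle$ contributes to (8). Hence $\deg\circ\,\Phi_\Omega$ has rank $2<m$ for some chamber $\Omega$, and all large $\ell$ work. ∎

*End of the proof of Theorem B.* Choose pairs $(c,\ell)$ as in Proposition 5.3, with $\ell\to\infty$. Pass to a subsequence on which all the ranks $r_\Omega(c,\ell)$ are constant.

In (10), the terms with $r_\Omega=0$ or $r_\Omega=m$ are then constant. The other terms are positive and tend to zero, and there is at least one of them. So $\kappa(\xi)$ takes infinitely many values. By Lemma 5.2, $F$ is not rational. By §5.1, $MC_p(X)$ is not rational modulo $\varepsilon^3$. ∎
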